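\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{Life periods of branching processes in random environment with
immigration: a proof by counting ladder epochs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A critical branching process in a random environment is studied in which
immigration ceases as soon as a generation leaves no offspring. Dyakonova,
Li, Vatutin and Zhang proved that the life period of this process has a
regularly varying tail. We give a short proof of their theorem, under weaker
hypotheses, by comparing the life period with the first descending ladder
epoch of the associated random walk. The comparison rests on one counting
identity and on first moment bounds, and requires no change of measure.
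\end{abstract}

\section{Introduction and statement of main results}

We study a population whose reproduction and immigration laws are drawn
afresh in every generation. Let $F$ and $G$ be independent random probability
measures on $\mathbb{N}_{0}=\{0,1,\ldots\}$, identified with their generating
functions. The random environment is a sequence $(F_{n},G_{n})$, $n\geq 1$,
of independent copies of $(F,G)$. Given the environment, let $\xi_{ni}$ and
$\eta_{n}$, $n,i\geq 1$, be independent random variables with laws $F_{n}$
and $G_{n}$, respectively. Take an initial size $W_{0}\geq 1$ independent of
all these objects and put
\begin{equation*}
T_{n}:=\xi_{n1}+\ldots+\xi_{nW_{n-1}},\qquad
W_{n}:=(T_{n}+\eta_{n})I\{T_{n}>0\},\qquad n\geq 1.
\end{equation*}
Thus the $\eta_{n}$ immigrants are admitted only if generation $n-1$ has left
some children. This is the branching process with immigration stopped at zero
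introduced in \cite{DLVZ}. Its life period is
\begin{equation*}
\zeta:=\min\{n\geq 1:W_{n}=0\}=\min\{n\geq 1:T_{n}=0\}.
\end{equation*}
The symbols $\PP$ and $\EE$ include averaging over the environment. The
associated random walk $\mathbf{S}=(S_{0},S_{1},\ldots)$ and its minima are
given by
\begin{equation*}
X_{n}:=\log F_{n}^{\prime}(1),\quad S_{0}:=0,\quad
S_{n}:=X_{1}+\ldots+X_{n},\quad L_{n}:=\min(S_{0},\ldots,S_{n}).
\end{equation*}
Our assumptions are as follows.

\medskip
\textbf{Hypothesis H1}. The offspring law is geometric: for an a.s. finite
random variable $X$,
\begin{equation*}
F(s)=\frac{1}{1+e^{X}(1-s)}.
\end{equation*}

\textbf{Hypothesis H2}. The Doney--Spitzer condition holds:
$\PP(S_{n}>0)\rightarrow\rho\in(0,1)$.

\medskip
\textbf{Hypothesis H3}. $\EE\log W_{0}<\infty$, and
\begin{equation*}
\EE\left(\log^{+}G^{\prime}(1)\right)^{r}<\infty\quad\text{for some }
r>\min\left(\frac{1}{\rho},\frac{1}{1-\rho}\right).
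\end{equation*}

\begin{theorem}
\label{T_main}Under Hypotheses H1--H3 there is a constant
$\theta\in(0,\infty)$ such that, as $n\rightarrow\infty$,
\begin{equation*}
\PP(\zeta>n)\sim\theta\,\PP(L_{n}\geq 0)\sim\frac{l(n)}{n^{1-\rho}},
\end{equation*}
where $l$ is slowly varying at infinity.
\end{theorem}

The first example below shows that this contains the theorem of Dyakonova,
Li, Vatutin and Zhang \cite[Theorem 1]{DLVZ}. The second lies outside their
hypotheses.

\begin{example}
\rm Hypotheses A1 and A3 of \cite{DLVZ} include H1, H2 and the moment
condition on $G^{\prime}(1)$ with $r=\rho^{-1}+\varepsilon$. The generating
function of $W_{0}$ is taken there to be
$(G_{0}(s)-G_{0}(0))/(1-G_{0}(0))$, where $G_{0}$ is an independent copy of
$G$. Hypothesis A2 of \cite{DLVZ} asks for constants $\kappa\in[0,1)$ and
$\gamma,\sigma\in(0,1]$ such that, a.s., $F(0)\geq\kappa$ and
$G(s)\leq s^{\gamma}$ on $[\kappa^{\sigma},1]$. It gives
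$G(0)\leq G(\kappa^{\sigma})\leq\kappa^{\sigma\gamma}<1$, so by Jensen's
inequality
\begin{equation*}
\EE\log W_{0}\leq\EE\log\frac{G^{\prime}(1)}{1-G(0)}
\leq\EE\log^{+}G^{\prime}(1)-\log(1-\kappa^{\sigma\gamma})<\infty.
\end{equation*}
Hence H3 holds. We make no other use of A2, and no use of the nonlattice
assumption or of the remaining moment condition in A3.
\end{example}

\begin{example}
\rm Let H1 hold with standard normal $X$, let $G(s)=e^{s-1}$ and $W_{0}=1$.
Then A2 fails, because $F(0)$ takes arbitrarily small values while $G(0)>0$.
Theorem \ref{T_main} applies with $\rho=1/2$.
\end{example}

Some restriction on $W_{0}$ is unavoidable. Indeed,
$\PP(\zeta>n\,|\,W_{0}=w)\rightarrow 1$ as $w\rightarrow\infty$ for each $n$,
so a heavy enough tail of $W_{0}$ makes $\PP(\zeta>n)$ decay arbitrarily
slowly.

Life periods in a constant environment were studied by Zubkov \cite{Zub}. In
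a random environment the critical case was treated in \cite{DLVZ} and the
subcritical case in \cite{LVZ}. For recurrence and limit theorems for
critical processes with unrestricted immigration see \cite{Afa}, \cite{Bau}
and \cite{IJ}. Without immigration, the comparison of the survival
probability with $\PP(L_{n}\geq 0)$ goes back to Kozlov \cite{Koz}, and was
established under Spitzer's condition in \cite{AGKV}.

The proof in \cite{DLVZ} derives a renewal equation for $\PP(\zeta>n)$ and
then finds the exact asymptotics of the tail of its kernel. For this it uses
the walk conditioned to stay on a half-line, two limit lemmas of \cite{AGKV},
and an adaptation of \cite[Lemma 2.7]{AGKV}, which rests on Tanaka's path
decomposition. Of that proof we keep the explicit iteration of geometric laws
and the final Tauberian step. The existence of $\theta$ comes instead from
monotone convergence (Lemma \ref{L_count}), and the branching process enters
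only through inequalities.

Two ingredients have predecessors elsewhere. Observing a critical chain at
descending ladder epochs, where it becomes positive recurrent, is a known
device for affine recursions; see \'{E}lie \cite{Eli} and Babillot, Bougerol
and \'{E}lie \cite{BBE}. Lemma \ref{L_count} is in the spirit of the
Wald-type tail relations of Greenwood and Monroe \cite{GM}. No result of
these papers is used.

\section{Auxiliary statements}

This section concerns the random walk alone, and H2 is assumed throughout.
The letter $C$ stands for finite positive constants that depend only on $r$
and on the distributions defining the model. Let
\begin{equation*}
\nu_{0}:=0,\qquad\nu_{j+1}:=\min\{n>\nu_{j}:S_{n}<S_{\nu_{j}}\},\qquad
\nu:=\nu_{1}
\end{equation*}
be the strict descending ladder epochs, so that $\{\nu>n\}=\{L_{n}\geq 0\}$.
We quote two classical facts. The first (\cite{Rog}, or
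\cite[Theorem 8.9.12]{BGT}) is that H2 implies
\begin{equation}
\PP(\nu>n)\sim l_{0}(n)\,n^{\rho-1}  \label{Rogozin}
\end{equation}
with $l_{0}$ slowly varying. The second is the Tauberian theorem
\cite[Chapter XIII.5, Theorem 5]{Fel}: if $q_{n}\geq 0$ is monotone and $l$
is slowly varying, then the relations
\begin{equation}
q_{n}\sim l(n)n^{\rho-1},\qquad
\sum_{k<n}q_{k}\sim\frac{l(n)n^{\rho}}{\rho},\qquad
\sum_{k\geq 0}q_{k}s^{k}\sim\frac{\Gamma(\rho)\,l(1/(1-s))}{(1-s)^{\rho}}
\label{Tauber}
\end{equation}
(as $n\rightarrow\infty$ and $s\uparrow 1$) are equivalent.

By (\ref{Rogozin}) the ladder epochs are a.s. finite. They cut the sequence
of increments into i.i.d. blocks. The following observation is the basis of
the proof.

\begin{lemma}
\label{L_count}Let $\mathbf{S}$ be adapted to a filtration
$(\mathcal{F}_{n})$ such that $X_{n+1}$ is independent of $\mathcal{F}_{n}$
for every $n$. If $\tau$ is a stopping time with
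$\sum_{j\geq 0}\PP(\tau>\nu_{j})<\infty$, then $\tau<\infty$ a.s. and the
limit
\begin{equation*}
\lim_{s\uparrow 1}\frac{1-\EE s^{\tau}}{1-\EE s^{\nu}}
\end{equation*}
exists and is finite.
\end{lemma}

\textbf{Proof}. Only finitely many ladder epochs precede $\tau$, so
$\tau<\infty$ a.s. Let $A:=\{\nu_{0},\nu_{1},\ldots\}$, and let
\begin{equation*}
A^{\prime}:=\{n\geq\tau:S_{n}<S_{i}\text{ for all }\tau\leq i<n\}
\end{equation*}
be the set of ladder epochs of the walk restarted at time $\tau$. For $0<s<1$
the strong Markov property gives
\begin{equation*}
\EE\sum_{n\in A}s^{n}=\frac{1}{1-\EE s^{\nu}},\qquad
\EE\sum_{n\in A^{\prime}}s^{n}=\frac{\EE s^{\tau}}{1-\EE s^{\nu}}.
\end{equation*}
Every $n\in A$ with $n\geq\tau$ belongs to $A^{\prime}$. Subtracting, we get
\begin{equation*}
0\leq\frac{1-\EE s^{\tau}}{1-\EE s^{\nu}}
=\EE\sum_{n\in A,\;n<\tau}s^{n}-\EE\sum_{n\in A^{\prime}\setminus A}s^{n}.
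\end{equation*}
Both expectations on the right are nondecreasing in $s$. The first is bounded
by assumption, and the second does not exceed the first. Hence both have
finite limits as $s\uparrow 1$, and the lemma follows.

\medskip
For $x\geq 0$ put
\begin{equation*}
U(x):=\sum_{j\geq 0}\PP(S_{\nu_{j}}\geq-x),\qquad
V(x):=\sum_{n\geq 0}\PP(S_{n}\leq x,\ \nu>n).
\end{equation*}
Since $U$ is a renewal function, $1\leq U(x)\leq C(1+x)$. As
$L_{k}=S_{\nu_{j}}$ for $\nu_{j}\leq k<\nu_{j+1}$, counting block by block
gives
\begin{equation*}
n\PP(L_{n}\geq-x)\leq\EE\,\#\{0\leq k<n:L_{k}\geq-x\}
\leq U(x)\,\EE\min(\nu,n).
\end{equation*}
By (\ref{Rogozin}) and (\ref{Tauber}), $\EE\min(\nu,n)\leq Cn\PP(\nu>n)$. We
thus recover the known bound (compare \cite[Lemma 2.1]{AGKV})
\begin{equation}
\PP(L_{n}\geq-x)\leq C(1+x)\PP(\nu>n),\qquad n\geq 0,\ x\geq 0.
\label{Uniform}
\end{equation}

Next we bound the time spent near the minimum before a ladder epoch.

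\begin{lemma}
\label{L_time}If $r>\min(1/\rho,1/(1-\rho))$, then for all $j\geq 0$ and
$x\geq 0$
\begin{equation*}
\EE\,\#\{0\leq i<\nu_{j}:S_{i}-S_{\nu_{j}}\leq x\}\leq U(x)V(x)
\leq C(1+x)^{r}.
\end{equation*}
\end{lemma}

\textbf{Proof}. If $\nu_{k-1}\leq i<\nu_{k}$ with $k\leq j$, then
$S_{i}\geq S_{\nu_{k-1}}>S_{\nu_{k}}\geq S_{\nu_{j}}$. So $i$ is counted only
if $S_{i}-S_{\nu_{k-1}}\leq x$ and $S_{\nu_{k}}-S_{\nu_{j}}\leq x$. The first
condition concerns the $k$th block and the second concerns later blocks. By
independence, the expectation is at most
$\sum_{k=1}^{j}V(x)\PP(S_{\nu_{j-k}}\geq-x)\leq U(x)V(x)$.

For the second inequality, call a time $n\geq 0$ \emph{marked} if
$-L_{n}\leq x$ and $S_{n}-L_{n}\leq x$, and let $K$ be the number of marked
times. Counting block by block,
\begin{equation*}
U(x)V(x)=\EE K=\sum_{n\geq 0}\PP(-L_{n}\leq x,\ S_{n}-L_{n}\leq x).
\end{equation*}
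The reversed path $(S_{n-k}-S_{n})_{0\leq k\leq n}$ is distributed as
$(-S_{k})_{0\leq k\leq n}$, and reversal interchanges $-L_{n}$ and
$S_{n}-L_{n}$. Hence $\EE K$ is the same for $\mathbf{S}$ and $-\mathbf{S}$.
The latter walk satisfies H2 with $1-\rho$ in place of $\rho$, because
$\PP(S_{n}=0)\rightarrow 0$ for every nondegenerate walk. We may therefore
assume that $r>1/(1-\rho)$.

Then $\PP(\nu>m)\leq Cm^{-1/r}$ by (\ref{Rogozin}), and (\ref{Uniform})
provides a positive integer $m\leq C(1+x)^{r}$ with
$\PP(L_{m}\geq-2x)\leq 1/2$. At a marked time the walk is at height at most
$x$, and once it has gone below $-x$ no time is marked. The strong Markov
property at the $k$th marked time yields
\begin{equation*}
\PP(K\geq k+m)\leq\PP(K\geq k)\,\PP(L_{m}\geq-2x)
\leq\tfrac{1}{2}\PP(K\geq k),\qquad k\geq 1.
\end{equation*}
Thus $\EE K\leq 2m$, which completes the proof.

\section{Proof of the main result}

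Since $F$ and $G$ are independent, under $\PP$ the variables $\eta_{n}$ are
i.i.d. with generating function $g(s):=\EE G(s)$, and they are independent of
$\mathbf{S}$ and of all offspring numbers.

We embed the process in a larger population, in which immigration is never
stopped and an extra independent group of $\eta_{0}$ immigrants, with
generating function $g$, arrives at time $0$. In generation $n$ of this
population, let $Z_{n}$ be the number of descendants of the $W_{0}$ initial
individuals, and let $J_{n}$ be the number of descendants of the immigrants
who arrived at times $0,\ldots,n-1$. In particular, $Z_{0}=W_{0}$ and
$J_{0}=0$. For $1\leq n\leq\zeta$ we have $Z_{n}\leq T_{n}\leq Z_{n}+J_{n}$,
whence
\begin{equation}
\{Z_{n}>0\}\subset\{\zeta>n\}\subset\{Z_{n}+J_{n}>0\},\qquad n\geq 0.
\label{Sandwich}
\end{equation}
Let $\mathcal{F}_{n}$ be generated by $W_{0}$, $X_{1},\ldots,X_{n}$,
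$\eta_{0},\ldots,\eta_{n-1}$ and the offspring numbers of the individuals of
generations $0,\ldots,n-1$. This filtration is as in Lemma \ref{L_count}, and
$\zeta$ is a stopping time.

Given $\mathbf{S}$, an individual of generation $i$ has no descendants in
generation $n$ with probability
$F_{i,n}(0):=F_{i+1}(\ldots F_{n}(0)\ldots)$, where $F_{n,n}(0):=0$. By H1,
$(1-F_{k}(s))^{-1}=1+e^{-X_{k}}(1-s)^{-1}$, and iteration gives
\begin{equation}
1-F_{i,n}(0)=\Big(\sum_{k=i}^{n}e^{S_{i}-S_{k}}\Big)^{-1}.  \label{Geom}
\end{equation}

\begin{lemma}
\label{L_zero}Under Hypotheses H1--H3, $\ \inf_{j}\PP(J_{\nu_{j}}=0)>0$.
\end{lemma}

\textbf{Proof}. Let $\chi$ be the sum of $\log^{+}G^{\prime}(1)$ and an
independent standard exponential variable, both independent of $\mathbf{S}$.
Then $\EE\chi^{r}<\infty$ and
\begin{equation*}
h(y):=\PP(\chi\geq y)\geq\EE\min\left(1,G^{\prime}(1)e^{-y}\right).
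\end{equation*}
We have $1-G(s)\leq\min(1,G^{\prime}(1)(1-s))$. Hence, whenever
$0\leq 1-s\leq\min(1/2,e^{-y})$,
\begin{equation}
-\log g(s)\leq\frac{1-g(s)}{g(s)}\leq\frac{h(y)}{g(1/2)}.  \label{Logg}
\end{equation}
If $i<\nu_{j}$, then $y=S_{i}-S_{\nu_{j}}$ is positive, and the first and
last terms of the sum in (\ref{Geom}) show that
$1-F_{i,\nu_{j}}(0)\leq(1+e^{y})^{-1}$. So (\ref{Logg}) applies with
$s=F_{i,\nu_{j}}(0)$. Since
\begin{equation*}
\PP(J_{\nu_{j}}=0\,|\,\mathbf{S})=\prod_{i<\nu_{j}}g(F_{i,\nu_{j}}(0)),
\end{equation*}
Jensen's inequality, (\ref{Logg}) and Lemma \ref{L_time} give
\begin{align*}
-\log\PP(J_{\nu_{j}}=0)&\leq C\,\EE\sum_{i<\nu_{j}}h(S_{i}-S_{\nu_{j}})\\
&=C\,\EE\,\#\{0\leq i<\nu_{j}:S_{i}-S_{\nu_{j}}\leq\chi\}
\leq C\,\EE(1+\chi)^{r}.
\end{align*}
The last bound is finite and does not depend on $j$, as required.

\medskip
\textbf{Proof of Theorem \ref{T_main}}. For $0<s<1$ set
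\begin{equation*}
R(s):=\sum_{n\geq 0}\PP(\zeta>n)s^{n}=\frac{1-\EE s^{\zeta}}{1-s},\qquad
\Lambda(s):=\sum_{n\geq 0}\PP(\nu>n)s^{n}=\frac{1-\EE s^{\nu}}{1-s}.
\end{equation*}
We show that $R(s)/\Lambda(s)$ has a finite positive limit as $s\uparrow 1$.

\smallskip
\emph{The limit exists and is finite.} The conditional law of
$(X_{n+1},J_{n+1})$ given $\mathcal{F}_{n}$ depends only on $J_{n}$.
Therefore $(J_{\nu_{j}})_{j\geq 0}$ is a homogeneous Markov chain on
$\mathbb{N}_{0}$ with respect to $(\mathcal{F}_{\nu_{j}})$, started at $0$.
By Lemma \ref{L_zero} the state $0$ is neither transient nor null recurrent,
so its mean return time $\mu$ is finite. Let $0=j_{0}<j_{1}<\ldots$ be the
successive indices $j$ with $J_{\nu_{j}}=0$.

If $\zeta>\nu_{j_{k}}$, then $Z_{\nu_{j_{k}}}>0$ by (\ref{Sandwich}), and
hence $Z_{\nu_{k}}>0$ because $j_{k}\geq k$. Moreover,
$\EE[Z_{\nu_{k}}|W_{0}]=W_{0}a^{k}$ with $a:=\EE e^{S_{\nu}}<1$. By the
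strong Markov property,
\begin{align*}
\sum_{j\geq 0}\PP(\zeta>\nu_{j})
&\leq\sum_{k\geq 0}\EE\left[j_{k+1}-j_{k};\ \zeta>\nu_{j_{k}}\right]
=\mu\sum_{k\geq 0}\PP(\zeta>\nu_{j_{k}})\\
&\leq\mu\,\EE\sum_{k\geq 0}\min(1,W_{0}a^{k})
\leq C(1+\EE\log W_{0})<\infty.
\end{align*}
Lemma \ref{L_count} now shows that
$R(s)/\Lambda(s)\rightarrow\theta\in[0,\infty)$.

\smallskip
\emph{The limit is positive.} Put $B_{n}:=\sum_{k=0}^{n}e^{-S_{k}}$. As
$W_{0}\geq 1$, relations (\ref{Sandwich}) and (\ref{Geom}) give
$\PP(\zeta>n)\geq\EE B_{n}^{-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Lambda(s)^{2}\leq R(s)\sum_{n\geq 0}s^{n}\EE[B_{n};\ \nu>n].  \label{CS}
\end{equation}
The Markov property at time $k$ and (\ref{Uniform}) yield
\begin{equation*}
\EE[B_{n};\ \nu>n]\leq C\sum_{k=0}^{n}b_{k}\PP(\nu>n-k),\qquad
b_{k}:=\EE\left[(1+S_{k})e^{-S_{k}};\ \nu>k\right].
\end{equation*}
Here $\sum_{k}b_{k}\leq\sum_{m\geq 0}(m+2)e^{-m}V(m+1)$, which is finite
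because $V(x)\leq C(1+x)^{r}$ by Lemma \ref{L_time}. Thus the sum in
(\ref{CS}) is at most $C\Lambda(s)$. It follows that $\Lambda(s)\leq CR(s)$,
and $\theta>0$.

\smallskip
We have shown that $R(s)\sim\theta\Lambda(s)$ with $0<\theta<\infty$. Both
series have monotone coefficients, so (\ref{Rogozin}) and the equivalences
(\ref{Tauber}) give
\begin{equation*}
\PP(\zeta>n)\sim\theta\,l_{0}(n)\,n^{\rho-1}\sim\theta\,\PP(L_{n}\geq 0).
\end{equation*}
This is the assertion of Theorem \ref{T_main}, with $l=\theta l_{0}$.

\begin{thebibliography}{99}

\bibitem{Afa} V.~I.~Afanasyev, A critical branching process with immigration
in random environment, arXiv:2003.06590.

\bibitem{AGKV} V.~I.~Afanasyev, J.~Geiger, G.~Kersting and V.~A.~Vatutin,
Criticality for branching processes in random environment,
\emph{Ann. Probab.} \textbf{33} (2005), 645--673.

\bibitem{BBE} M.~Babillot, P.~Bougerol and L.~\'{E}lie, The random difference
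equation $X_{n}=A_{n}X_{n-1}+B_{n}$ in the critical case,
\emph{Ann. Probab.} \textbf{25} (1997), 478--493.

\bibitem{Bau} E.~Bauernschubert, Recurrence and transience of critical
branching processes in random environment with immigration and an application
to excited random walks, \emph{Adv. Appl. Probab.} \textbf{46} (2014).

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels,
\emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{DLVZ} E.~Dyakonova, D.~Li, V.~Vatutin and M.~Zhang, Branching
processes in random environment with immigration stopped at zero,
\emph{J. Appl. Probab.} \textbf{57} (2020), 237--249. Statements are quoted
from arXiv:1905.03535.

\bibitem{Eli} L.~\'{E}lie, Comportement asymptotique du noyau potentiel sur
les groupes de Lie, \emph{Ann. Sci. \'{E}cole Norm. Sup.} \textbf{15} (1982),
257--364.

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its
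Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{GM} P.~Greenwood and I.~Monroe, Random stopping preserves regular
variation of process distributions, \emph{Ann. Probab.} \textbf{5} (1977),
42--51.

\bibitem{IJ} S.~Irons and J.~Jordan, Critical branching processes in random
environment with immigration and an application to randomised reproducing
graphs, arXiv:2607.02019.

\bibitem{Koz} M.~V.~Kozlov, On the asymptotic behavior of the probability of
non-extinction for critical branching processes in a random environment,
\emph{Theory Probab. Appl.} \textbf{21} (1976), 791--804.

\bibitem{LVZ} D.~Li, V.~Vatutin and M.~Zhang, Subcritical branching processes
in random environment with immigration stopped at zero,
\emph{J. Theoret. Probab.} \textbf{34} (2021), 874--896.

\bibitem{Rog} B.~A.~Rogozin, The distribution of the first ladder moment and
height and fluctuation of a random walk, \emph{Theory Probab. Appl.}
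\textbf{16} (1971), 575--595.

\bibitem{Zub} A.~M.~Zubkov, Life-periods of a branching process with
immigration, \emph{Theory Probab. Appl.} \textbf{17} (1972), 174--183.

\end{thebibliography}

\end{document}
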